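# Optimal Concentration of the Frobenius Norm of $\ell^p$-Minimal Generalized Inverses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokmanić and Gribonval showed that the normalized squared Frobenius norm of the $\ell^p$-minimal generalized inverse of an $m\times n$ Gaussian matrix stays within about $n^{-1/4}$ of a deterministic value. Their result is for $1\le p\le2$, under a hypothesis that they verified for $p=1$ and $p=2$. We prove that when $m$ is proportional to $n$, the fluctuations are of order exactly $1/n$. This holds for every $1\le p\le\infty$, with no further hypothesis and with constants independent of $p$. We also improve the exponent $n\epsilon^4$ in their tail bound to $n\epsilon^2$ for all $p$, and to $\min(n^2\epsilon^2,n)$ for each fixed $1<p<\infty$. The proof uses exact formulas for the law of one column and of two columns in place of Gaussian comparison.

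## 1. Introduction

If $A\in\mathbb R^{m\times n}$ has rank $m<n$, its generalized inverses are the solutions of $AX=I$. For $1\le p\le\infty$ put

$$x(b)=\arg\min\{\|x\|_p: Ax=b\},\qquad \mathsf{ginv}_p(A)=[x(e_1),\dots,x(e_m)].$$

The matrix $\mathsf{ginv}_p(A)$ minimizes the entrywise $\ell^p$ norm among generalized inverses. For $p=\infty$ there are many minimizers, and we take this columnwise one. The case $p=2$ is the Moore–Penrose pseudoinverse $A^\dagger$, and $p=1$ is the sparse pseudoinverse [2]. The amplification of white noise by the inverse is measured by

$$F=\frac nm\,\|\mathsf{ginv}_p(A)\|_F^2 .$$

Let $A$ have iid standard normal entries, with $m$ proportional to $n$. The main theorem of Dokmanić and Gribonval [1] states that for $1\le p\le 2$ and $0<\epsilon\le1$,

$$\mathbb P\big\{|F-(\alpha^*)^2|\ge\epsilon(\alpha^*)^2\big\}\le\frac{n}{C_1\epsilon}\,e^{-C_2n\epsilon^4}.\tag{1.1}$$

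Here $\alpha^*$ is defined through an $n$-dimensional Gaussian integral. The theorem assumes a lower bound on a derivative of that integral, which is checked for $p\in\{1,2\}$. The bound is informative for $\epsilon\gtrsim(\log n/n)^{1/4}$. The authors ask whether the error bars can be improved, and what happens for the other values of $p$.

### 1.1 Our Contributions

Theorem 2.1 covers all $p\in[1,\infty]$ unconditionally. It shows that $\operatorname{Var}F\asymp n^{-2}$, that $\mathbb EF$ is within $O(1/n)$ of a constant given by one-dimensional integrals, and that the tail is at most $Ce^{-cn\epsilon^2}$. Theorem 2.2 gives Gaussian tails at the true scale $1/n$ when $1<p<\infty$.

For $\epsilon^2$ in place of $\epsilon^4$ it is enough to understand one column, and we find its law exactly (Proposition 3.4). The rate $1/n$ requires cancellation between columns. We get it by showing that two solutions computed from the same matrix are independent up to an error $O(1/n)$, once the signs and the order of their entries are forgotten (Lemma 3.2). This part uses no strong convexity, which is why it reaches the sparse pseudoinverse.

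### 1.2 Prior Art

For $p=2$, $F$ is the normalized trace of an inverse Wishart matrix, and fluctuations of order $1/n$ are classical [12, 13]. For $p\ne2$ we know of no improvement of (1.1).

A single column is a minimum-norm interpolator, on which there is a large literature. The convex Gaussian min-max theorem [3], on which [1] rests, gives finite-sample bounds for related estimators [4, 6]. Li and Wei [5] give precise asymptotics for $p=1$. A recent matrix version of the min-max theorem [7] treats a fixed number of columns jointly, but gives no rate for the means.

Our density computation is of Kac–Rice type [11], and the one-column formula has two close relatives. For $p=1$, Kur and Pathak [8] study the interpolator when $n/m\to\infty$. They use Fleury's law of a facet of a Gaussian polytope [9], together with the invariance of $A$ under left rotations, which we also use. Kabluchko, Marynych and Prochno [10] compute the intrinsic volumes and curvature measures of $\ell^p$ balls. Their formulas are one-dimensional mixtures of products with the same structure as in Proposition 3.4.

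## 2. Frobenius Norms of $\ell^p$-Minimal Inverses

Throughout, $A$ is standard Gaussian and

$$l=n-m,\qquad \delta=m/n,\qquad \bar\delta=1-\delta,\qquad 1/p+1/q=1.$$

The symbol $\|\cdot\|$ denotes the Euclidean or the operator norm. The columns $x(e_i)$ are almost surely unique (Lemma B.1).

We first define the centre. For $1<p<\infty$ and $t>0$, each real $h$ splits uniquely into two numbers of the same sign as $h$,

$$h=\xi_t(h)+\omega_t(h),\qquad |t\,\xi_t(h)|^p=|\omega_t(h)/t|^q .$$

For $p=1$ let $\omega_t(h)$ be $h$ clipped to $[-t,t]$. For $p=\infty$ let $\xi_t(h)$ be $h$ clipped to $[-1/t,1/t]$. In both cases we keep $\xi_t+\omega_t=h$.

For standard normal $h$, the function $\beta(t)=\mathbb E[h\,\xi_t(h)]$ decreases strictly from $1$ to $0$ (Lemma B.2). Define $t_*$, $\tau$ and $\alpha=\alpha_p(\delta)$ by

$$\beta(t_*)=\delta,\qquad \tau=\mathbb E[\xi_{t_*}(h)\,\omega_{t_*}(h)],\qquad \alpha^2=\frac1\tau-\frac1\delta .$$

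**Theorem 2.1.** *Fix $0<\delta_0<1/2$. There are $c,C,n_0>0$, depending only on $\delta_0$, such that for $n\ge n_0$, $\delta_0\le\delta\le1-\delta_0$ and $1\le p\le\infty$:*

*(a)* $\ |\mathbb EF-\alpha^2|\le C/n\ $ *and* $\ c/n^2\le\operatorname{Var}F\le C/n^2$;

*(b)* $\ \mathbb P\{|F-\alpha^2|\ge\epsilon\}\le Ce^{-cn\epsilon^2}$ *for* $0<\epsilon\le1$;

*(c)* $\ \mathbb P\{|F-\alpha^2|\ge\epsilon\}\ge ce^{-Cn^2\epsilon^2}$ *for* $0<\epsilon\le1/2$.

**Theorem 2.2.** *If in addition $1<p<\infty$, then with constants that may also depend on $p$, for all $\epsilon>0$,*

$$\mathbb P\{|F-\alpha^2|\ge\epsilon\}\le Ce^{-cn^2\epsilon^2}+Ce^{-cn}.$$

At the endpoints the centre has a closed form.

**Corollary 2.3** ($p=1$ and $p=\infty$). *Let $\tau_1(\delta)=\sqrt{2/\pi}\,te^{-t^2/2}-\delta t^2$, where $t=\sqrt2\,\mathrm{erfc}^{-1}(\delta)$. Then $\mathbb E(F-\alpha_p^2)^2\asymp n^{-2}$ for $p\in\{1,\infty\}$, with*

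$$\alpha_1^2=\frac1{\tau_1(\delta)}-\frac1\delta,\qquad \alpha_\infty^2=\frac1{\tau_1(1-\delta)}-\frac1\delta .$$

*Proof.* For $p=1$, $\beta(t)=\mathbb P\{|h|>t\}$ and $\tau=t_*\mathbb E(|h|-t_*)_+$. Passing to $p=\infty$ exchanges $\xi$ with $\omega$, $t$ with $1/t$, and $\delta$ with $\bar\delta$. Apply Theorem 2.1(a). ∎

### 2.1 Remarks on the theorems

Our centre depends on $n$ only through $\delta$. The values $\alpha_1^2$ and $\alpha_2^2=1/\bar\delta$ are the limits of $(\alpha^*)^2$ found in [1]. For $p=2$ one has $\mathbb EF=n/(l-1)$, so the bound on the bias in (a) is also of the right order.

By (c), Theorem 2.2 is optimal up to constants for $\epsilon\le n^{-1/2}$. For $n^{-1/2}\le\epsilon\le1$ it is optimal up to a factor $\log n$ in the exponent. Indeed $F\ge\|A^\dagger e_1\|^2$, which has the law of $1/\chi^2_{l+1}$ and exceeds $\alpha^2+1$ with probability at least $e^{-Cn\log n}$.

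We do not prove Theorem 2.2 for $p\in\{1,\infty\}$. There we obtain the optimal variance and the tail bound (b).

## 3. Proof of the Main Concentration Result, Theorem 2.1

In this section and in Appendix B, constants depend only on $\delta_0$, and $n$ is large. Let $b\sim\mathcal N(0,I_m)$ be independent of $A$, and write $x=x(b)$. The theorem follows from two lemmata, both for $1<p<\infty$.

**Lemma 3.1** (one column). *For $0<\epsilon\le1$,*

$$\mathbb P\{|\|x\|^2-\delta\alpha^2|\ge\epsilon\}\le Ce^{-cn\epsilon^2}.$$

*Moreover $|\mathbb E\|x\|^2-\delta\alpha^2|\le C/n$ and $\mathbb E(\|x\|^2-\delta\alpha^2)^4\le C/n^2$.*

**Lemma 3.2** (two columns). *If $\psi$ is invariant under signed permutations of the coordinates and $\mathbb E\psi(x)^4<\infty$, then*

$$\operatorname{Var}\,\mathbb E[\psi(x)\mid A]\le\frac Cn\Big(\mathbb E\big(\psi(x)-\mathbb E\psi(x)\big)^4\Big)^{1/2}.$$

*Proof of Theorem 2.1.* Suppose first that $1<p<\infty$. Put $f(o)=n\|x(o)\|^2$ for unit vectors $o$. Let $O=[o_1,\dots,o_m]$ be Haar orthogonal and independent of $A$. Since $O^\top A$ has the law of $A$,

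$$F\overset d=\frac1m\sum_if(o_i).$$

By homogeneity, $\|x\|^2/\delta=f(b/\|b\|)\,\|b\|^2/m$, and the two factors are independent. Hence

$$\mathbb E[f(o_1)\mid A]=\delta^{-1}\mathbb E[\|x\|^2\mid A],\qquad \operatorname{Var}f(o_1)\le\delta^{-2}\operatorname{Var}\|x\|^2\le C/n.$$

Lemma 3.1 now gives the bound on $\mathbb EF$. Condition on $A$, and apply Lemma A.1 followed by Lemma 3.2:

$$\operatorname{Var}F\le\frac2m\operatorname{Var}f(o_1)+\delta^{-2}\operatorname{Var}\,\mathbb E[\|x\|^2\mid A]\le\frac C{n^2}.$$

For (b), put $d_i=f(e_i)-\alpha^2$. Lemma 3.1 and the concentration of $\|b\|^2$ give $\mathbb P\{|d_i|\ge\epsilon\}\le Ce^{-cn\epsilon^2}$ for $\epsilon\le1$. Thus $\tilde d_i=d_i1_{|d_i|\le1}$ satisfies $\mathbb E\exp(cn\tilde d_i^2)\le C$ for a smaller $c$. By convexity, so does the average of the $\tilde d_i$. This average equals $F-\alpha^2$ outside an event of probability at most $Cme^{-cn}$, which proves (b).

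As $p\to1$ or $p\to\infty$, $F$ converges almost surely and $\alpha$ converges, each to its value at the endpoint (Lemmata B.1 and B.2). The constants do not depend on $p$, so Fatou's lemma extends (b) and the bound $\mathbb E(F-\alpha^2)^2\le C/n^2$ to the endpoints.

For the lower bounds, let $p$ be arbitrary. By homogeneity $F=F_0/\|A\|_F^2$, where $F_0$ is independent of $\|A\|_F^2\sim\chi^2_{mn}$. Therefore

$$\operatorname{Var}F\ge\operatorname{Var}\,\mathbb E\big[F\,\big|\,\|A\|_F\big]=\frac{2(\mathbb EF)^2}{mn-4},$$

and $\mathbb EF\ge\frac nm\mathbb E\|A^\dagger\|_F^2>1$.

Finally, $\alpha^2>1$ by Lemma B.2. Given $F_0$, the event $|F-\alpha^2|<\epsilon$ therefore confines $\chi^2_{mn}$ to an interval $(y,(1+4\epsilon)y)$. The complement of this interval contains $[0,mn]$ or $[(1+4\epsilon)mn,\infty)$. By Stirling's formula for the $\chi^2$ density, both have probability at least $ce^{-Cn^2\epsilon^2}$. ∎

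### 3.1 The joint density of one or two columns

From now on $1<p<\infty$. To a vector $x$ we associate $w$, with $w_j=\operatorname{sgn}(x_j)|x_j|^{p-1}$. Then $x=x(b)$ exactly when $Ax=b$ and $w=A^\top u$ for some $u$.

For fixed $A$, the map $u\mapsto b$ is the gradient of the strictly convex, superlinear function $\|A^\top u\|_q^q/q$. So it is a homeomorphism of $\mathbb R^m$. Off the hyperplanes $\{w_j=0\}$ it is smooth, and by Cauchy–Binet its Jacobian is

$$\det(ADA^\top)=\sum_{|S|=m}\det(A_S)^2\prod_{j\in S}D_{jj},\qquad D=\operatorname{diag}(dx_j/dw_j).$$

The image of these hyperplanes is null, because the map is smooth on each stratum on which the set of zeros of $w$ is constant.

We *mark* the solution with a random set $S$, chosen with probability proportional to its term in this sum. Put

$$\lambda_S=\prod_{j\in S}dx_j\prod_{j\notin S}dw_j=\Big(\prod_{j\in S}D_{jj}\Big)dw.$$

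Let $k\in\{1,2\}$. Take $k$ independent copies of $b$ with the same $A$, and mark the solutions independently by $S_1,\dots,S_k$. Collect the vectors $x$ and $w$ in $n\times k$ matrices $X$ and $W$. Write $X_S$ for the rows indexed by $S$, and set

$$R_S(X,W)=\det\begin{pmatrix}W_S^\top W_S&W_S^\top X_S\\-X_S^\top W_S&I+X_{S^c}^\top X_{S^c}\end{pmatrix},\qquad \mathbf M=W^\top(I+XX^\top)W .$$

**Lemma 3.3.** *With respect to $\lambda_{S_1}\otimes\dots\otimes\lambda_{S_k}$, the marked solutions have density*

$$\pi_k=c_k\,T_k\,\det(I+X^\top X)^{-(m+k)/2}\,(\det\mathbf M)^{-(l+2k)/2}\prod_{i\le k}R_{S_i}(X,W).$$

*The constants satisfy $c_2/c_1^2=(l/m)^{3/2}(1+O(1/n))$. Moreover $T_1=1$ and, with $j=|S_1\cap S_2|$,*

$$T_2\ge\frac{m(m-1)}{(m-j+1)(m-j+2)}.\tag{3.1}$$

*Proof.* For fixed $A$, change variables from the right-hand sides to $U=[u_1,\dots,u_k]$. Then fix $U$ and integrate over $A$. The weight to be integrated against $\prod_i\prod_{j\in S_i}dx_{ji}/dw_{ji}$ is

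$$(2\pi)^{-mk/2}e^{-\|AX\|_F^2/2}\prod_i\det(A_{S_i})^2 .$$

Let $Q=U^\top U$, and complete $UQ^{-1/2}$ to an orthogonal matrix $O$. Then $A^\top O=[WQ^{-1/2},G]$. Here $W$ has iid $\mathcal N(0,Q)$ rows, and $G$ is an independent standard Gaussian matrix with $d=m-k$ columns. Also

$$\|AX\|_F^2=\operatorname{tr}(Q^{-1}W^\top XX^\top W)+\|G^\top X\|_F^2,\qquad \det(A_S)^2=\frac{\det[W_S,G_S]^2}{\det Q}.$$

The factor $e^{-\|G^\top X\|_F^2/2}$ changes the covariance of the columns of $G$ to $\Sigma=(I+XX^\top)^{-1}$, and contributes $(\det\Sigma)^{d/2}$. With this new law for $G$,

$$\pi_k=(2\pi)^{-(m+n)k/2}(\det\Sigma)^{d/2}\;\mathbb E\prod_i\det[W_{S_i},G_{S_i}]^2\int(\det Q)^{-n/2-k}e^{-\operatorname{tr}(Q^{-1}\mathbf M)/2}\,dU .$$

By the Wishart integrals in Appendix A, the last integral equals

$$\pi^{mk/2}\,\frac{\Gamma_k(l/2+k)}{\Gamma_k(m/2)}\,\det(\mathbf M/2)^{-l/2-k}.$$

Let $\Sigma_S$ be the principal submatrix of $\Sigma$, and let $\mathcal V_S$ be the space of vectors $y$ supported on $S$ with $W^\top y=0$. It has dimension $d$ for almost every $W$. Let $\tilde G_S$ be the matrix with rows $y_i^\top G$, where $(y_i)$ is a $\Sigma$-orthonormal basis of $\mathcal V_S$. This is a standard Gaussian $d\times d$ matrix. Multiplying $[W_S,G_S]$ by $\Sigma_S^{-1/2}$ gives

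$$\det[W_S,G_S]^2=\det\Sigma_S\,\det(W_S^\top\Sigma_S^{-1}W_S)\,(\det\tilde G_S)^2=\frac{R_S(X,W)}{\det(I+X^\top X)}\,(\det\tilde G_S)^2 .$$

The second equality follows from a Schur complement and the identities

$$\det\Sigma_S=\frac{\det(I+X_{S^c}^\top X_{S^c})}{\det(I+X^\top X)},\qquad \Sigma_S^{-1}=I+X_S(I+X_{S^c}^\top X_{S^c})^{-1}X_S^\top .$$

This proves the formula, with $T_k=(d!)^{-k}\,\mathbb E\prod_i(\det\tilde G_{S_i})^2$ and

$$c_k=(2\pi)^{-nk/2}\,2^{k(l-m+2k)/2}\,((m-k)!)^k\,\frac{\Gamma_k(l/2+k)}{\Gamma_k(m/2)}.$$

In particular $T_1=1$, and

$$\frac{c_2}{c_1^2}=\frac4{(m-1)^2}\cdot\frac{\Gamma(\frac l2+2)\Gamma(\frac l2+\frac32)}{\Gamma(\frac l2+1)^2}\cdot\frac{\Gamma(\frac m2)}{\Gamma(\frac{m-1}2)}=\Big(\frac lm\Big)^{3/2}(1+O(1/n)).$$

For $k=2$, take the principal vectors of $\mathcal V_{S_1}$ and $\mathcal V_{S_2}$, in the inner product $\Sigma$, as the two bases. Since $\dim(\mathcal V_{S_1}\cap\mathcal V_{S_2})\ge j-2$, Lemma A.2 gives (3.1) for $j\ge2$. For $j<2$ it gives $T_2\ge1$, which also suffices. ∎

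### 3.2 Proof of the one-column result, Lemma 3.1

Let $\gamma$ be the standard normal density, in any dimension. Primes on $\xi_t,\omega_t$ denote derivatives in $h$. By Lemma B.2 we may define

$$\kappa_t(h)=p|\omega_t|\,\xi_t'=q|\xi_t|\,\omega_t'.$$

Define a probability measure $\mathbb P_0$ as follows.

- Draw $t$ so that $\beta(t)\sim\mathrm{Beta}(m,l+1)$.
- Given $t$, draw independent $h_1,\dots,h_n$. The density of $h_j$ is proportional to $|h|\kappa_t\gamma$ for $j=1$, to $\xi_t'\gamma$ for $2\le j\le m$, and to $\omega_t'\gamma$ for $j>m$.
- Draw an independent $z\sim\mathcal N(0,1)$.

Put $\xi_j=\xi_t(h_j)$, $\omega_j=\omega_t(h_j)$, $s=\langle\xi,\omega\rangle$, and

$$a=\frac{z+\sqrt{z^2+4s}}2,\qquad \vartheta=\frac{|\omega_1|-|\xi_1|}{|h_1|}\cdot\frac z{\sqrt{z^2+4s}} .$$

Then $|\vartheta|\le1$, and $\mathbb E_0\vartheta=0$ by symmetry in $z$.

**Proposition 3.4.** *Under $(1+\vartheta)\mathbb P_0$, the vector $\xi/a$, with its coordinates permuted uniformly at random, has the law of $x$. The corresponding $w$ is a positive multiple of $\omega$.*

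*Proof.* Write $M=\|w\|^2+\langle w,x\rangle^2$. Adjoin the variables $a=\chi_{m+1}/\sqrt{1+\|x\|^2}$ and $\rho=\chi_{l+2}/\sqrt M$, with independent chi variables. By Lemma 3.3 the joint law is proportional to

$$a^m\rho^{l+1}e^{-a^2(1+\|x\|^2)/2-\rho^2M/2}\,R_S(x,w)\,\lambda_S\,da\,d\rho .$$

Set

$$\xi=ax,\qquad\omega=\rho w,\qquad h=\xi+\omega,\qquad t=\rho^{1/p}a^{-1/q},\qquad z=a-s/a .$$

Then $\xi=\xi_t(h)$ and $\omega=\omega_t(h)$, and the exponent equals $-(\|h\|^2+z^2)/2$. Change variables from $x$ to $h$, then from $\rho$ to $t$, then from $a$ to $z$. The three changes give

$$a^m\rho^l\lambda_S=\prod_{j\in S}\xi'_j\prod_{j\notin S}\omega'_j\,dh,\qquad \frac{d\rho}\rho=p\,\frac{dt}t,\qquad \frac{da}{a^2}=\frac{dz}{a^2+s}.$$

With $s_S=\langle\xi_S,\omega_S\rangle$, the law becomes proportional to

$$p\,\frac{\|\omega_S\|^2(a^2+\|\xi_{S^c}\|^2)+s_S^2}{a^2+s}\prod_{j\in S}\xi'_j\prod_{j\notin S}\omega'_j\;\gamma(h)\gamma(z)\,dh\,dz\,\frac{dt}t .$$

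Now sum over $S$. The two expressions for $\kappa_t$ give

$$\omega_j^2\xi_j'\cdot\xi_i^2\omega_i'=\xi_j\omega_j\omega_j'\cdot\xi_i\omega_i\xi_i'.$$

By exchanging $j\in S$ with $i\notin S$, we may therefore replace $\|\omega_S\|^2\|\xi_{S^c}\|^2$ by $s_S(s-s_S)$ in the sum. The numerator becomes $\sum_{j\in S}|\omega_j|(a^2|\omega_j|+s|\xi_j|)$.

Up to a permutation, we may take $S=\{1,\dots,m\}$ and keep only the term $j=1$. We have $p|\omega_1|\xi_1'=\kappa_t(h_1)$ and

$$\frac{a^2|\omega_1|+s|\xi_1|}{a^2+s}=\frac{|h_1|}2(1+\vartheta).$$

Finally, Lemma B.2 gives $\int|h|\kappa_t\gamma=-t\beta'$, $\int\xi_t'\gamma=\beta$ and $\int\omega_t'\gamma=1-\beta$. So without the factor $1+\vartheta$, the density of $t$ is proportional to $|\beta'|\beta^{m-1}(1-\beta)^l$. ∎

The next subsection needs some normalized quantities, which we estimate here as well. Put

$$\mu=\sqrt{\frac\delta{1+\|x\|^2}},\qquad \nu=\langle w,x\rangle\sqrt{\frac{\bar\delta}M},\qquad \hat x=\sqrt n\,\mu x,\qquad \hat w=\sqrt{\frac lM}\,w .$$

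The normalized Gram matrix is

$$K=\frac1n[\hat x,\hat w]^\top[\hat x,\hat w]=\begin{pmatrix}\delta-\mu^2&\mu\nu\\\mu\nu&\bar\delta-\nu^2\end{pmatrix}.\tag{3.2}$$

Define

$$Y=1+n(\mu-\sqrt\tau)^2+n(\nu-\sqrt\tau)^2+\frac1n\sum_j(\hat x_j^8+\hat w_j^8).$$

Together with Lemma 3.1 we prove

$$\mathbb EY^2\le C.\tag{3.3}$$

*Proof of Lemma 3.1 and (3.3).* Use Proposition 3.4, and put

$$\zeta=\Big(\frac{\|\xi\|^2}n,\frac sn,\frac{\|\omega\|^2}n,\frac z{\sqrt n}\Big),\qquad\zeta_*=(\delta-\tau,\ \tau,\ \bar\delta-\tau,\ 0).$$

Under $\mathbb P_0$, $\beta(t)$ is distributed as the $m$th smallest of $n$ uniform variables. So its mean is $\delta+O(1/n)$, and $\mathbb P_0\{|\beta(t)-\delta|\ge\epsilon\}\le Ce^{-cn\epsilon^2}$.

Let $\mathcal I$ be the interval of Lemma B.2. Given $t\in\mathcal I$, each $h_j$ has density at most $C(1+h^2)\gamma(h)$. For $\phi\in\{\xi_t^2,\xi_t\omega_t,\omega_t^2\}$, the conditional mean of $\frac1n\sum_j\phi(h_j)$ is

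$$\frac\delta{\beta(t)}\int\phi\,\xi_t'\gamma+\frac{\bar\delta}{1-\beta(t)}\int\phi\,\omega_t'\gamma+O(1/n).$$

By Lemma B.2, the main term has two bounded derivatives as a function of $\beta$. At $\beta=\delta$ it equals $\int\phi\gamma$, which is the corresponding coordinate of $\zeta_*$. Bernstein's inequality and Taylor's formula give, for $\epsilon\le1$,

$$\mathbb P_0\{|\zeta-\zeta_*|\ge\epsilon\}\le Ce^{-cn\epsilon^2},\qquad \big|\mathbb E_0(\zeta-\zeta_*)1_{t\in\mathcal I}\big|\le C/n.\tag{3.4}$$

Let $\mathcal G=\{t\in\mathcal I,\ |\zeta-\zeta_*|\le c_0\}$, with $c_0$ a small constant. Then $\mathbb P_0(\mathcal G^c)\le Ce^{-cn}$. By Cauchy–Schwarz, the second estimate in (3.4) also holds with $1_{\mathcal G}$.

The true law is $(1+\vartheta)\mathbb P_0\le2\mathbb P_0$, and $|\vartheta|\le C|\zeta-\zeta_*|$ on $\mathcal G$. Hence under the true law the tail bound persists, and so does $|\mathbb E(\zeta-\zeta_*)1_{\mathcal G}|\le C/n$.

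On $\mathcal G$ the quantities

$$\frac{a^2}n,\qquad\|x\|^2=\frac{\|\xi\|^2}{a^2},\qquad\mu^2=\frac{\delta a^2}{a^2+\|\xi\|^2},\qquad\nu^2=\frac{\bar\delta s^2}{a^2\|\omega\|^2+s^2}$$

are functions of $\zeta$ with bounded first and second derivatives. Their values at $\zeta_*$ are $\tau$, $\delta\alpha^2$, $\tau$ and $\tau$. Also $|\hat x_j|+|\hat w_j|\le C|h_j|$ on $\mathcal G$. Taylor's formula now gives all the claims, apart from the contribution of $\mathcal G^c$ to the moments.

That contribution is exponentially small. Indeed $Y\le Cn^4$ always. Comparing $x$ with the feasible vector $A^\dagger b$ gives $\|x\|^2\le n\|A^\dagger b\|^2$. Finally, $\|A^\dagger b\|^2\overset d=\chi^2_m/\chi^2_{l+1}$ has bounded moments of each fixed order. ∎

### 3.3 Proof of the two-column result, Lemma 3.2

Write the two marked solutions as $(x,w,S)$ and $(x',w',S')$. In this subsection primes refer to the second solution. Let $L=\pi_2/(\pi_1\otimes\pi_1)$.

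Fix both solutions. Apply a uniform permutation and independent uniform signs to the second, and let $\ell$ be the resulting average of $L$. We claim that

$$\ell\ge1-\frac Cn(Y+Y').\tag{3.5}$$

This one-sided bound is enough. Let $\mathbb E_\otimes$ denote expectation under $\pi_1\otimes\pi_1$, and put $\Delta=\psi(x)-\mathbb E\psi(x)$. Since $\pi_1$ and $\psi$ are invariant under signed permutations,

$$\operatorname{Var}\,\mathbb E[\psi(x)\mid A]=\mathbb E_\otimes\Delta\Delta'L=\mathbb E_\otimes\Delta\Delta'\ell.$$

Both marginals of $\pi_2$ are $\pi_1$, so $\ell$ has conditional mean $1$ given either solution. Put $\varrho=\ell-1+C(Y+Y')/n\ge0$. Since $\Delta$ and $\Delta'$ are centred and independent under $\mathbb E_\otimes$,

$$\mathbb E_\otimes\Delta\Delta'\ell=\mathbb E_\otimes\Delta\Delta'\varrho\le\tfrac12\mathbb E_\otimes(\Delta^2+\Delta'^2)\varrho=\frac Cn\,\mathbb E\,\Delta^2(Y+\mathbb EY).$$

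Cauchy–Schwarz and (3.3) then give the lemma.

It remains to prove (3.5). Since $\ell\ge0$, we may assume $Y+Y'\le cn$ with $c$ small. Then $\mu,\nu,\mu',\nu'$ are as close to $\sqrt\tau$ as we wish.

**Step 1. Statistics that do not depend on the signs.** Put $y_j=(1_{j\in S},\hat x_j^2,\hat x_j\hat w_j,\hat w_j^2)^\top$ and

$$\Theta=\frac1n\sum_jy_jy_j'^\top .$$

Its average over the permutation is $\bar\Theta=(\frac1n\sum_j y_j)(\frac1n\sum_j y_j')^\top$. The variance formula for permutation sums (Appendix A) gives

$$\mathbb E_{\rm perm}\|\Theta-\bar\Theta\|_F^2\le C(Y+Y')/n.\tag{3.6}$$

Until Step 5, fix a permutation for which $\|\Theta-\bar\Theta\|_F\le c'$, with $c'$ a small constant. Then $|S\cap S'|/m$ is close to $\delta$. Also $\|\hat w'_S\|^2$ and $\|\hat w_{S'}\|^2$ are at least $cn$, because $\bar\delta-\tau\ge\bar\delta^2$.

**Step 2. The two large powers.** Regard

$$Z=n^{-1/2}[\hat x,\hat w]^\top[\hat x',\hat w']$$

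as a vector in $\mathbb R^4$. As a function of the signs $\varepsilon_j$, it has the form $\sum_j\varepsilon_jv_j$. The entries of its covariance $V$ are entries of $\Theta$, and $V=K\otimes K'$ at $\Theta=\bar\Theta$.

Put $Z_\circ=Z_{22}+\frac\nu\mu Z_{12}+\frac{\nu'}{\mu'}Z_{21}$. Direct substitution gives

$$\mathcal D_1:=\frac{\det(I+X^\top X)}{(1+\|x\|^2)(1+\|x'\|^2)}=1-\frac{Z_{11}^2}{\delta m},$$

$$\mathcal D_2:=\frac{\det\mathbf M}{MM'}=\Big(1+\frac{Z_{12}^2}{l\mu^2}\Big)\Big(1+\frac{Z_{21}^2}{l\mu'^2}\Big)-\frac{Z_\circ^2}{\bar\delta l}.$$

By Lemma 3.3,

$$L=\frac{c_2}{c_1^2}\,T_2\,\frac{\mu\mu'}{\delta MM'}\,\frac{R_S(X,W)R_{S'}(X,W)}{R_S(x,w)R_{S'}(x',w')}\,\mathcal D_1^{-(m+2)/2}\,\mathcal D_2^{-(l+4)/2}.\tag{3.7}$$

For $|Z|^4\le cn$, the product of the last two factors is $\exp\big(\frac12Z^\top HZ+O((1+|Z|^4)/n)\big)$. Here $H$ is the symmetric matrix defined by

$$Z^\top HZ=\frac{Z_{11}^2}\delta+\frac{Z_\circ^2}{\bar\delta}-\frac{Z_{12}^2}{\mu^2}-\frac{Z_{21}^2}{\mu'^2}.\tag{3.8}$$

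**Step 3. The determinants $R_S$.** In the $4\times4$ matrix defining $R_S(X,W)$, divide the row and column of $w$ by $\|w_S\|$, and those of $w'$ by $\|w_S'\|$. Group the rows and columns by solution.

The two diagonal blocks are the matrices defining $R_S(x,w)$ and $R_S(x',w')$, normalized in the same way. Their symmetric parts are at least $I$, so their inverses have norm at most $1$. Up to sign, the entries of the off-diagonal blocks are

$$\frac{\langle w_S,w'_S\rangle}{\|w_S\|\|w'_S\|},\qquad\frac{\langle w_S,x'_S\rangle}{\|w_S\|},\qquad\frac{\langle x_S,w'_S\rangle}{\|w'_S\|},\qquad\langle x_{S^c},x'_{S^c}\rangle .$$

Let $r^2$ be the sum of their squares. For $r\le1$, a Schur complement gives

$$R_S(X,W)\ge R_S(x,w)\,R_S(x',w')\,(1-Cr^2).$$

The four entries are linear in the signs, and

$$\mathbb E_\varepsilon r^2\le C\sigma,\qquad\sigma:=\frac1n\sum_j\Big(x_j^2+\frac{w_j^21_{j\in S}}{\|w_S\|^2}\Big)(\hat x_j'^2+\hat w_j'^2).$$

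Define $r'$ and $\sigma'$ by exchanging the two solutions. The averages of $\sigma$ and $\sigma'$ over all permutations are at most $C/n$.

Insert these bounds and (3.1) into (3.7). With $N=1+|Z|^4+n(r^2+r'^2)$, we obtain

$$L\ge\Lambda\,e^{Z^\top HZ/2}\,(1-CN/n),\tag{3.9}$$

where

$$\Lambda=\Big(\frac{\bar\delta}\delta\Big)^{3/2}\Big(1-\frac{|S\cap S'|}m\Big)^{-2}\frac{\mu\mu'}\delta\cdot\frac{R_{S'}(x,w)}M\cdot\frac{R_S(x',w')}{M'} .$$

We derived (3.9) for $N\le cn$. It holds for all signs, because for $C$ large its right side is negative when $N>cn$.

The factor $\Lambda$ is a smooth function of $\Theta,\mu,\nu,\mu',\nu'$. Indeed,

$$\frac{R_{S'}(x,w)}M=\frac{\|\hat w_{S'}\|^2}{l}\Big(1+\frac{\|\hat x\|^2-\|\hat x_{S'}\|^2}{n\mu^2}\Big)+\frac{\langle\hat w_{S'},\hat x_{S'}\rangle^2}{ln\mu^2}.$$

By (3.2), at $\Theta=\bar\Theta$ this equals $\delta^2(\bar\delta+\mu^2-\nu^2)/\mu^2$. Hence

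$$\Lambda(\bar\Theta)=\frac{\delta^{3/2}}{\bar\delta^{1/2}}\cdot\frac{(\bar\delta+\mu^2-\nu^2)(\bar\delta+\mu'^2-\nu'^2)}{\mu\mu'}.\tag{3.10}$$

**Step 4. Averaging over the signs.** Let $H_*$ and $V_*$ be the values of $H$ and $K\otimes K'$ at $\mu=\nu=\mu'=\nu'=\sqrt\tau$. By Lemma B.3, all eigenvalues of $H_*V_*$ are less than $1$. This is uniform, since $(\delta,\tau)$ ranges over a compact set.

Put $V_+=V_*+cI$ with $c$ small. For some constant $\eta>0$ and all $(H,V)$ near $(H_*,V_*)$,

$$V\preceq V_+,\qquad H\preceq P:=(1-\eta)V_+^{-1}.$$

So Lemma A.3 applies, after decreasing $\eta$ if necessary. Its second part, with the inequalities of Hölder and Khintchine, gives

$$\mathbb E_\varepsilon e^{Z^\top HZ/2}N\le C(1+n\sigma+n\sigma').$$

Its first part and (3.9) then give

$$\mathbb E_\varepsilon L\ge\Phi(\Theta)-C\mathcal E,\qquad\Phi=\Lambda\,\det(I-HV)^{-1/2},\qquad\mathcal E=\frac1n+\sigma+\sigma'+\sum_j|v_j|^4 .$$

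The quantity $\mathcal E$ is defined for every permutation, and $\mathbb E_{\rm perm}\mathcal E\le C(Y+Y')/n$.

**Step 5. Averaging over the permutation.** Near $\bar\Theta$, the function $\Phi$ and its first two derivatives are bounded. Therefore

$$\mathbb E_\varepsilon L\ge\Phi(\bar\Theta)+\langle\nabla\Phi(\bar\Theta),\Theta-\bar\Theta\rangle-C\|\Theta-\bar\Theta\|_F^2-C\mathcal E .$$

For $C$ large, the right side is negative when $\|\Theta-\bar\Theta\|_F>c'$. So this inequality holds for every permutation. The linear term averages to zero, and (3.6) gives

$$\ell\ge\Phi(\bar\Theta)-C(Y+Y')/n.$$

Now $\Phi(\bar\Theta)$ is a smooth function of $(\mu,\nu,\mu',\nu')$. By Lemma B.3 it equals $1$ whenever $\mu=\nu$ or $\mu'=\nu'$. So at the point where all four arguments equal $\sqrt\tau$, its value is $1$ and its gradient vanishes. Thus $\Phi(\bar\Theta)\ge1-C(Y+Y')/n$, which proves (3.5). ∎

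## 4. Proof of Theorem 2.2

Here constants may depend on $p$. We show that $F$ is $C/n$-Lipschitz on a set of matrices of probability at least $1-Ce^{-cn}$. Put $B=A/\sqrt n$. We solve $Bx=b$ with $\|b\|=\sqrt n$, and write $w=B^\top u$.

**Step 1. Two likely events.** Call $B$ *good* if $\|B\|\le3$ and, for all $J\subset\{1,\dots,n\}$ with $|J^c|\le2\eta n$,

$$\|B_J^\top u\|\ge c\|u\|\ \text{ for all }u,\qquad\|B_{J^c}y\|\ge c\|y\|\ \text{ for all }y.$$

For a small constant $\eta>0$, the singular value bounds in Appendix A and a union bound show that $B$ is good with probability at least $1-Ce^{-cn}$. Goodness is invariant under left rotations.

Call $x$ *regular* if all but $\eta n$ of its coordinates have modulus in $[1/R,R]$. For a large constant $R$, the solution for a fixed $b$ is regular with probability at least $1-Ce^{-cn}$. To see this, use Proposition 3.4. Given $t\in\mathcal I$, the $h_j$ are independent with densities at most $C(1+h^2)\gamma$. By Hoeffding's inequality, all but $\eta n$ of the $|h_j|$ lie in a fixed compact subset of $(0,\infty)$, with the required probability. The same is then true of the $|\xi_j|$. Finally, both $a$ and the norm of the Gaussian right-hand side are of order $\sqrt n$ with the same probability, so rescaling gives the claim.

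**Step 2. Stability.** Let $B$ be good, let $x,x'$ be regular, and let $u,u'$ be arbitrary. Write $\Delta x=x'-x$, and similarly $\Delta w,\Delta u$. Put $e=B\Delta x$ and $\tilde e=\Delta w-B^\top\Delta u$. We claim that

$$\|\Delta x\|+\|\Delta u\|\le C(\|e\|+\|\tilde e\|).\tag{4.1}$$

Let $J$ be the set on which both $|x_j|$ and $|x_j'|$ lie in $[1/R,R]$. We have $\Delta x_j\Delta w_j\ge c(\Delta x_j^2+\Delta w_j^2)$ for $j\in J$, and $\Delta x_j\Delta w_j\ge0$ for all $j$. Goodness gives

$$\|\Delta x\|\le C(\|\Delta x_J\|+\|e\|),\qquad\|\Delta u\|\le C(\|\Delta w_J\|+\|\tilde e\|).$$

Hence

$$\|\Delta x\|^2+\|\Delta u\|^2\le C\big(\langle\Delta x,\Delta w\rangle+\|e\|^2+\|\tilde e\|^2\big).$$

Since $\langle\Delta x,\Delta w\rangle=\langle e,\Delta u\rangle+\langle\tilde e,\Delta x\rangle$, (4.1) follows.

**Step 3. Operator norms.** Fix a good $B$. By (4.1), $b\mapsto(x,u)$ is odd and $C$-Lipschitz on the symmetric set of those $b$ whose solution is regular. Apply Kirszbraun's theorem and take the odd part. This gives an odd $C$-Lipschitz extension $\Psi$ to $\mathbb R^m$.

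Let $O=[o_1,\dots,o_m]$ be Haar distributed on $SO(m)$. For unit vectors $\theta$ and $\phi$, the function

$$O\mapsto\sum_i\phi_i\langle\theta,\Psi(\sqrt n\,o_i)\rangle$$

has mean zero and is $C\sqrt n$-Lipschitz. Use concentration on $SO(m)$ and $\frac14$-nets for $(\theta,\phi)$, with at most $9^{n+2m}$ pairs. The matrix with columns $\Psi(\sqrt n\,o_i)$ then has norm at most $C\sqrt n$ with probability at least $1-e^{-n}$.

Let $X$ and $U$ collect the solutions $x$ and $u$ for $b=\sqrt n\,e_1,\dots,\sqrt n\,e_m$. Let $\Omega$ be the event that $B$ is good, all columns of $X$ are regular, and $\|X\|+\|U\|\le C\sqrt n$. Since $O^\top B$ has the law of $B$, we have $\mathbb P(\Omega^c)\le Ce^{-cn}$.

**Step 4. Conclusion.** For $B,B'\in\Omega$, apply (4.1) to each column, with $e=-(B'-B)x_i'$ and $\tilde e=(B'-B)^\top u_i'$. Summing the squares gives

$$\|X'-X\|_F\le C\|B'-B\|_F\,(\|X'\|+\|U'\|)\le C\|A'-A\|_F .$$

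We have $F=\|X\|_F^2/(mn)$, and $\|X\|_F\le Cn$ on $\Omega$. So $F$ agrees on $\Omega$ with a $C/n$-Lipschitz function $\tilde F$ of $A$. By Theorem 2.1(a) and Chebyshev's inequality, a median of $\tilde F$ lies within $C/n$ of $\alpha^2$. Gaussian concentration for $\tilde F$ finishes the proof. ∎

## 5. Conclusion

In the proportional regime, the normalized squared Frobenius norm of an $\ell^p$-minimal inverse of a Gaussian matrix fluctuates at the scale $1/n$, uniformly in $1\le p\le\infty$. In this sense the sparse pseudoinverse is as concentrated as the Moore–Penrose pseudoinverse. We leave open whether the tails at this scale are Gaussian for $p=1$ and $p=\infty$. The stability estimate (4.1) degenerates there, and two columns control only the variance.

## Appendix A. Probabilistic Tools

Besides the inequalities of Hoeffding, Bernstein and Khintchine, we use the following standard facts.

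- **Gaussian concentration** [14]. An $L$-Lipschitz function of a standard Gaussian vector deviates from its median by more than $s$ with probability at most $2e^{-s^2/2L^2}$. The singular values of a standard Gaussian $N\times k$ matrix, $N\ge k$, lie in $[\sqrt N-\sqrt k-s,\sqrt N+\sqrt k+s]$ with probability at least $1-2e^{-s^2/2}$.
- **Concentration on $SO(m)$** [15]. A function that is $L$-Lipschitz for the Frobenius norm deviates from its Haar mean by more than $s$ with probability at most $2e^{-cms^2/L^2}$.
- **Wishart integrals** [12]. Let $\Gamma_1=\Gamma$ and $\Gamma_2(y)=\sqrt\pi\,\Gamma(y)\Gamma(y-\frac12)$. The image of $dU$ on $\mathbb R^{m\times k}$ under $Q=U^\top U$ is $\pi^{mk/2}\Gamma_k(m/2)^{-1}(\det Q)^{(m-k-1)/2}dQ$. For $P=Q^{-1}$ we have $dQ=(\det P)^{-k-1}dP$, and $\int_{P\succ0}(\det P)^{y-(k+1)/2}e^{-\operatorname{tr}PM}dP=\Gamma_k(y)(\det M)^{-y}$ for $M\succ0$ and $y>(k-1)/2$.
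- **Permutation sums** [16]. For a uniform permutation $\pi$, $\operatorname{Var}\sum_ja_jb_{\pi(j)}\le\|a\|^2\|b\|^2/(n-1)$.

**Lemma A.1.** *Let $f$ be an even square-integrable function on the unit sphere of $\mathbb R^m$, and let $[o_1,\dots,o_m]$ be Haar orthogonal. Then $\operatorname{Var}\frac1m\sum_if(o_i)\le\frac2m\operatorname{Var}f(o_1)$.*

*Proof.* Let $f_{2k}$ be the spherical harmonic components of $f$. The Funk–Hecke formula for the spherical Radon transform [17] gives

$$\operatorname{Cov}(f(o_1),f(o_2))=\sum_{k\ge1}\|f_{2k}\|_{L^2}^2\prod_{i=1}^k\frac{-(2i-1)}{m+2i-3}.$$

Each product has modulus at most $1/(m-1)$. ∎

**Lemma A.2.** *Let $G,G'$ be $d\times d$ matrices whose pairs of rows $(g_i,g_i')$ are independent. Suppose each pair consists of jointly Gaussian standard vectors with $\mathbb Eg_ig_i'^\top=\rho_iI$. If at least $k$ of the $\rho_i$ equal $1$, then*

$$\frac{\mathbb E(\det G)^2(\det G')^2}{(d!)^2}\ge\frac{(d+1)(d+2)}{(d-k+1)(d-k+2)}.$$

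*Proof.* Given the other rows, the two squared determinants are $g_i^\top Pg_i$ and $g_i'^\top P'g_i'$, with $P,P'\succeq0$. The mean of their product is $\operatorname{tr}P\operatorname{tr}P'+2\rho_i^2\operatorname{tr}PP'$, which is nondecreasing in $\rho_i^2$.

So we may assume that $k$ of the $\rho_i$ are $1$ and the rest are $0$. Gram–Schmidt, starting with the shared rows, gives the value

$$((d-k)!)^2\prod_{i<k}\mathbb E(\chi^2_{d-i})^2=(d!)^2\prod_{i<k}\frac{d-i+2}{d-i}.$$

The product telescopes. ∎

**Lemma A.3.** *Let $Z=\sum_j\varepsilon_jv_j\in\mathbb R^4$ have independent uniform signs and covariance $V$. Let $0<\eta<1$. Let $H\preceq P$ be symmetric matrices of norm at most $1/\eta$, with $P\succeq0$ and $P^{1/2}VP^{1/2}\preceq(1-\eta)I$. Then*

$$\Big|\mathbb Ee^{Z^\top HZ/2}-\det(I-HV)^{-1/2}\Big|\le C_\eta\sum_j|v_j|^4,\qquad\mathbb Ee^{(1+\eta)Z^\top HZ/2}\le\eta^{-4}.$$

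*Proof.* We use the Hubbard–Stratonovich linearization. Let $g=g_1+ig_2$, with independent $g_1\sim\mathcal N(0,P)$ and $g_2\sim\mathcal N(0,P-H)$. Then $e^{Z^\top HZ/2}=\mathbb E_ge^{g^\top Z}$, so

$$\mathbb Ee^{Z^\top HZ/2}=\mathbb E_g\prod_j\cosh(g^\top v_j).$$

The same identity for a Gaussian vector of covariance $V$ gives

$$\det(I-HV)^{-1/2}=\mathbb E_g\prod_je^{(g^\top v_j)^2/2}.$$

For complex $y$, both $|\cosh y|$ and $|e^{y^2/2}|$ are at most $e^{(\operatorname{Re}y)^2/2}$. Also $|\cosh y-e^{y^2/2}|\le C|y|^4e^{(\operatorname{Re}y)^2/2}$. By telescoping, the difference of the two expectations is at most

$$C\sum_j|v_j|^4\;\mathbb E|g|^4e^{g_1^\top Vg_1/2}\le C_\eta\sum_j|v_j|^4.$$

For the second claim, replace $H$ by $P$ and linearize with a real Gaussian vector. The expectation is at most $\det(I-(1+\eta)PV)^{-1/2}\le\eta^{-4}$. ∎

## Appendix B. Lemmata for Section 3

**Lemma B.1.** *For $p\in\{1,\infty\}$, the vector $x(e_i)$ is almost surely unique. It is the limit of the $\ell^{p'}$ solutions as $p'\to p$.*

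*Proof.* Let $a_i$ be the $i$th row of $A$. The minimizers are rescalings of the maximizers of $\langle a_i,\cdot\rangle$ on the intersection of the $\ell^p$ ball with the kernel of the other rows. The support function of this set is differentiable almost everywhere, and $a_i$ is an independent Gaussian vector. So the maximizer is almost surely unique. The $\ell^{p'}$ solutions are bounded, and each of their limit points is an $\ell^p$ minimizer. ∎

**Lemma B.2.** *Let $1<p<\infty$ and $\kappa_t=|\xi_t\omega_t|/(|\xi_t|/p+|\omega_t|/q)$. Expectations are over a standard normal $h$.*

1. *The functions $\xi_t,\omega_t$ are odd, increasing and 1-Lipschitz. For $h\ne0$,*
$$p|\omega_t|\xi_t'=q|\xi_t|\omega_t'=\kappa_t,\qquad t\,\partial_t\xi_t=-\operatorname{sgn}(h)\kappa_t,\qquad\xi_t\omega_t\le|h|\kappa_t\le2h^2.$$
2. *We have $\beta=\mathbb E\xi_t'$ and $-t\beta'=\mathbb E|h|\kappa_t$, and $\beta$ decreases strictly from $1$ to $0$. The interval $\mathcal I=\beta^{-1}([\delta_0/2,1-\delta_0/2])$ lies in $[1/C,C]$, and $|\beta'|\ge c$ on it. Moreover $c\le\tau\le\delta\bar\delta$.*
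3. *For $\phi\in\{1,\xi_t^2,\xi_t\omega_t,\omega_t^2\}$, the functions $\mathbb E[\phi\,\xi_t']$ and $\mathbb E[\phi\,\omega_t']$ and their first two derivatives in $t$ are bounded by $C$ on $\mathcal I$.*
4. *As $p\to1$ or $p\to\infty$, $\tau$ converges to its value at the endpoint.*

*Proof.* 1. Differentiate $p\log|t\xi|=q\log|\omega/t|$ and $\xi+\omega=h$, in $h$ and in $t$, using $p+q=pq$. For the upper bound, note that $\kappa_t\le\min(p|\omega_t|,q|\xi_t|)$ and $\min(p,q)\le2$.

2. The two identities follow from Gaussian integration by parts and from part 1. For every $p$, the point $h=t+1/t$ splits as $(\xi,\omega)=(1/t,t)$. By monotonicity, $|\xi_t|\le1/t$ and $|\omega_t|\le t$ for $|h|\le t+1/t$, while $\xi_t\omega_t\ge1$ otherwise. Hence

$$\beta(t)\le\frac1t+\mathbb Eh^21_{|h|>t},\qquad1-\beta(t)\le t+\mathbb Eh^21_{|h|>1/t},$$

$$-t\beta'(t)\ge\mathbb E\xi_t\omega_t\ge\mathbb P\{|h|\ge t+1/t\}.$$

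These bounds do not involve $p$, and they give all the claims except $\tau\le\delta\bar\delta$. For that one, note that the covariance matrix of $(\xi_{t_*},\omega_{t_*})$ has diagonal entries $\delta-\tau$ and $\bar\delta-\tau$, and off-diagonal entry $\tau$. Its determinant is $\delta\bar\delta-\tau\ge0$.

3. Parametrize $(\xi_t,\omega_t)=(\xi_1(y)/t,\ t\,\omega_1(y))$ by $y\in\mathbb R$. Then

$$\mathbb E[\phi\,\xi_t']=\int\phi\;\gamma\big(\xi_1(y)/t+t\,\omega_1(y)\big)\,t^{-1}\xi_1'(y)\,dy,$$

and similarly for $\omega_t'$. For $t\in[1/C,C]$, the integrand and its first two $t$-derivatives are bounded by $Ce^{-cy^2}$.

4. The functions $\xi_t(h)$ converge to their endpoint versions. The convergence is locally uniform in $t$, since they are monotone in $t$ and the limits are continuous. The limiting $\beta$ is strictly decreasing, so $t_*$ converges. Dominated convergence finishes the proof. ∎

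**Lemma B.3.** *Let $K,K'$ be given by (3.2), $H$ by (3.8), and $\Lambda(\bar\Theta)$ by (3.10), with $\mu,\nu,\mu',\nu'$ near $\sqrt\tau$. If $\mu=\nu$ or $\mu'=\nu'$, then*

$$\det(I-H(K\otimes K'))=\Lambda(\bar\Theta)^2 .$$

*When all four parameters equal $\sqrt\tau$, the eigenvalues of $H(K\otimes K')$ are real and less than $1$.*

*Proof.* By symmetry assume $\mu'=\nu'$, and write $V=K\otimes K'$. Use the coordinates

$$(Z_{11}+Z_{12},\ Z_{21}+Z_{22};\ Z_{11},\ Z_{21}).$$

This change of variables is unimodular. The rows of $K'$ sum to $\delta$ and $\bar\delta$, so in these coordinates

$$V=\begin{pmatrix}K&\delta K\\\delta K&(\delta-\mu'^2)K\end{pmatrix}.$$

In the coordinates $(Z_{11},Z_\circ,Z_{12},Z_{21})$ we have $H^{-1}=\operatorname{diag}(\delta,\bar\delta,-\mu^2,-\mu'^2)$. Since $Z_{21}+Z_{22}=Z_\circ-\frac\nu\mu Z_{12}$, in the new coordinates this becomes

$$H^{-1}=\begin{pmatrix}K&\delta J\\\delta J&\operatorname{diag}(\delta,-\mu'^2)\end{pmatrix},\qquad J=\operatorname{diag}(1,0).$$

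Thus the upper left block of $H^{-1}-V$ vanishes, and

$$\det(H^{-1}-V)=\delta^4\det(J-K)^2=\delta^4\bar\delta^2(\bar\delta+\mu^2-\nu^2)^2.$$

Multiplying by $\det H=(\delta\bar\delta\mu^2\mu'^2)^{-1}$ gives the square of (3.10).

When all parameters equal $\sqrt\tau$, we have $V\succeq0$, so $HV$ has real eigenvalues. The matrix $H^{-1}$ has signature $(2,2)$. So does $H^{-1}-V$, because it is invertible and its quadratic form vanishes on a plane. The eigenvalues of $H^{-1}-sV$ are nonincreasing in $s$, so none of them vanishes for $0\le s\le1$. Hence $HV$ has no eigenvalue in $[1,\infty)$. ∎
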